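\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Zhat}{\hat{\mathbb Z}}

\begin{document}
\title[Dynamical models by alternation]{Dynamical models for Liouville and a short proof of Sawin's obstructions by alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin constructed Fourier uniform dynamical models for the Liouville function which have only polynomially many sign patterns, or which omit a prescribed pattern. The main work in his proof is a count of the sign patterns coming from polynomials of degree $d$, through the cells and vertices of a hyperplane arrangement. We replace this by one extremal argument: every such pattern comes from a polynomial whose fractional parts alternate between two fixed values at $d+1$ points. The result is a short self-contained proof of both theorems, with smaller constants.
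\end{abstract}

\maketitle

\section{Introduction}

Matom\"aki, Radziwi{\l}{\l}, and Tao \cite{mrt} showed that all sign patterns of length three occur in the Liouville function with positive lower density. Their proof combines the short interval theorem of \cite{mr} with multiplicativity at small primes. To measure how far arguments of this kind can go, Sawin \cite{sawin}, adapting axioms of Tao \cite{tao}, introduced a class of dynamical systems to which they apply, and found members of the class with very few sign patterns. McNamara \cite{mcnamara} later proved conditional lower bounds for the number of patterns with closely related exponents. The Liouville function itself is now known to have superpolynomially many patterns, by a proof that uses further analytic input \cite{mrttz}.

In this paper we give a simpler proof of Sawin's two main theorems. We first recall his definitions. Throughout, $d\geq 1$ is an integer, $\lambda:\N\to\{\pm1\}$ is completely multiplicative, and compact groups carry their Haar probability measures.

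\begin{definition}\label{model}
A \emph{dynamical model for $\lambda$} consists of a probability space $(X,\mu)$, a measurable function $F:X\to\{\pm1\}$, measure-preserving maps $T:X\to X$ and $M:X\to\Zhat$, and, for each $a\in\N$, a map $I_a$ from $X_a=M^{-1}(a\Zhat)$ to $X$ which pushes $\mu|_{X_a}$ forward to $\mu/a$. For all $a,b\in\N$ the following must hold almost everywhere:
\begin{enumerate}
\item $a\,(M\circ I_a)=M$ on $X_a$;
\item $M\circ T=M+1$ on $X$;
\item $T\circ I_a=I_a\circ T^a$ on $X_a$;
\item $I_b\circ I_a=I_{ab}$ on $X_{ab}$;
\item $F\circ I_a=\lambda(a)F$ on $X_a$.
\end{enumerate}
\end{definition}

Axioms (4) and (5) force $\lambda(ab)=\lambda(a)\lambda(b)$ for all $a,b$, so ``multiplicative'' in \cite{sawin} must also be read as ``completely multiplicative''.

\begin{definition}
A pattern $(\epsilon_0,\dots,\epsilon_{k-1})\in\{\pm1\}^k$ \emph{appears} in a model if the equations $F(T^ix)=\epsilon_i$, $0\leq i<k$, hold simultaneously on a set of positive measure. (As $T$ preserves $\mu$, we could equally start the indices at $1$.)
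\end{definition}

\begin{definition}
A model is \emph{$d$-Fourier uniform} if
\[
\lim_{H\to\infty}\ \mathbb E_{h\in\{1,\dots,H\}^d}\int_X\prod_{\delta\in\{0,1\}^d}F(T^{\delta\cdot h}x)\,d\mu(x)=0,
\]
and this remains true when $h_1,\dots,h_d$ and $M(x)$ are restricted to arbitrary fixed residue classes.
\end{definition}

To state the results, put
\[
D=\frac{(d+1)(d+2)}{2},\qquad C_d=\frac{2^{d+1}}{1!\,2!\cdots(d+1)!}.
\]

\begin{theorem}\label{few}
There is a $d$-Fourier uniform dynamical model for $\lambda$ in which, for every $k\geq d+1$, at most $C_dk^D$ patterns of length $k$ appear. Each pattern that appears has the form $\epsilon_i=(-1)^{\lfloor f(i)\rfloor}$ for a real polynomial $f$ of degree at most $d$.
\end{theorem}

\begin{theorem}\label{omit}
Suppose that $d+1\leq q\leq k$ and
\[
\phi(q)\geq (D+2)\log_2 q+\log_2 C_d .
\]
Then each pattern of length $k$ fails to appear in some $d$-Fourier uniform dynamical model for $\lambda$.
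\end{theorem}

These contain \cite[Theorems 1.5 and 1.6]{sawin} and their refinements \cite[Theorems 3.1 and 3.2]{sawin}. In place of $C_d$, Sawin has $8/3$ or, in the refined form, $c_d=\frac{2^{d+1}}{d+2}C_d$, and $C_d<c_d\leq 8/3$. With the constant $8/3$ the condition $q\geq d+1$ is automatic. With $c_d$ it is implicit in his proof (see \cite[Lemma 2.10]{sawin}), and it cannot simply be dropped: $d=2$ and $q=k=1$ would give a Fourier uniform model with $F$ constant.

Both theorems depend on counting the patterns $(-1)^{\lfloor f(i)\rfloor}$. In \cite[Section 2]{sawin} this takes eleven lemmas. The space of polynomials is cut into cells, and patterns are moved into the interiors of cells. Since a vertex may lie on many walls and belong to many cells, the cells at each vertex are then bounded and incidences are counted in two ways.

Two choices let us avoid all of this. First, we confine $f(n)$ to a closed interval $[v,v+\theta]$ with $v\in\Z$ and $\theta<1$, so that an extremal polynomial still has the pattern we started from. Second, we maximize the value at the first integer outside the window. This dictates which endpoints are attained, so they need not be recorded. What remains is to count the solutions of $d+1$ linear congruences.

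The perturbation we use is the one from the classical proof of Chebyshev's alternation theorem \cite[Chapter 3]{cheney}; sign changes also enter \cite[Lemma 2.8]{sawin}, there to bound the cells at a vertex. Representing a region by an extreme point is a standard device for arrangements \cite[Section 6.1]{matousek}. The sum of determinants we arrive at is not new. It occurs in \cite{sawin}, and earlier in the exact formula of Arnoux and Mauduit \cite{am} for the complexity of the iterated differences of $\lfloor Q(n)\rfloor$, where $Q$ is a polynomial with irrational leading coefficient; see also \cite{bkm}. That formula comes from counting the pieces of a torus cut by hyperplanes. Taken in degree $d+1$ with a small leading coefficient, it would also give the first inequality of Theorem~\ref{count} below. Our contribution is the direct proof, which uses none of these results.

The models themselves are Sawin's, as is the final pigeonhole argument. He credits the twist used for Theorem~\ref{omit} to an idea of Ter\"av\"ainen, and notes that the torus system with $d=1$ was studied by Frantzikinakis and Host \cite{fh}. We treat his two constructions together, and we shorten his proof of uniformity by examining a single coefficient in place of a linear independence argument.

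\section{Counting Polynomial Sign Patterns}

Let $P_d$ be the space of real polynomials of degree at most $d$. Write $s(y)=(-1)^{\lfloor y\rfloor}$ and $\{y\}=y-\lfloor y\rfloor$. The \emph{pattern} of length $k$ of $f\in P_d$ is $(s(f(n)))_{0\leq n<k}$. Let $N_d(k)$ be the number of distinct such patterns.

The polynomials in $P_d$ that are even at every integer form a lattice $\Lambda$, which is $2\Z^{d+1}$ in the basis $\binom x0,\dots,\binom xd$. The pattern of $f$ depends only on its class in the torus $G=P_d/\Lambda$.

\begin{lemma}\label{alternation}
Let $k\geq d+1$ and $0<\theta<1$, and let $f\in P_d$ satisfy $\{f(n)\}\leq\theta$ for $0\leq n<k$. Then there are $g\in P_d$ with the same pattern of length $k$ as $f$, and integers $k>n_0>n_1>\dots>n_d\geq0$, such that
\begin{equation}\label{alt}
\big(\{g(n_0)\},\{g(n_1)\},\dots,\{g(n_d)\}\big)=(\theta,0,\theta,0,\dots).
\end{equation}
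\end{lemma}

\begin{proof}
Let $K$ be the set of $g\in P_d$ with
\[
\lfloor f(n)\rfloor\leq g(n)\leq\lfloor f(n)\rfloor+\theta\qquad(n=0,\dots,k-1).
\]
It contains $f$, it is compact because $k\geq d+1$, and all its elements have the pattern of $f$ because $\theta<1$. Choose $g\in K$ with $g(k)$ maximal. Mark $n\in\{0,\dots,k-1\}$ with $+$ if $\{g(n)\}=0$ and with $-$ if $\{g(n)\}=\theta$. Also mark $k$ with $+$.

Suppose that the marks, read in order, change sign at most $d$ times. Pick a real number strictly between each two consecutive marked points of opposite sign, and let $u\in P_d$ be the monic polynomial with these roots. At every marked point the sign of $u$ agrees with the mark. Hence for small $\eta>0$ the polynomial $g+\eta u$ lies in $K$ and exceeds $g$ at $k$, a contradiction.

So, reading leftwards from the $+$ at $k$, we meet at least $d+1$ changes of sign. The marked points reached at the first $d+1$ changes satisfy \eqref{alt}.
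\end{proof}

\begin{theorem}\label{count}
For $k\geq d+1$ we have
\begin{align*}
N_d(k)&\leq 2^{d+1}\sum_{k>n_0>\dots>n_d\geq0}\left|\det\left(\binom{n_i}{j}\right)_{0\leq i,j\leq d}\right|\\
&\leq 2^{d+1}\binom k1\binom k2\cdots\binom k{d+1}\leq C_dk^D .
\end{align*}
\end{theorem}

\begin{proof}
Choose one polynomial for each of the finitely many patterns. A single $\theta\in(0,1)$ satisfies the hypothesis of Lemma~\ref{alternation} for all of them. With this $\theta$, every pattern is the pattern of a solution $g$ of \eqref{alt}, for some $n_0>\dots>n_d$.

Fix the $n_i$ and let $A$ be the integer matrix in the statement. It sends the coordinates of $g$ to $(g(n_0),\dots,g(n_d))$, so it is nonsingular and carries $\Lambda$ to $2A\Z^{d+1}$. Condition \eqref{alt} says that this vector of values lies in a given coset of $\Z^{d+1}$. The number of solutions modulo $\Lambda$ is therefore
\[
[\Z^{d+1}:2A\Z^{d+1}]=2^{d+1}|\det A|,
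\]
which proves the first inequality.

When the determinants are expanded, each ordered tuple $(m_0,\dots,m_d)$ in $\{0,\dots,k-1\}^{d+1}$ contributes at most one term $\pm\prod_j\binom{m_j}{j}$. So the sum is at most
\[
\prod_{j=0}^d\sum_{m=0}^{k-1}\binom mj=\prod_{j=0}^d\binom{k}{j+1}\leq\prod_{j=0}^d\frac{k^{j+1}}{(j+1)!}.\qedhere
\]
\end{proof}

\section{Construction of Dynamical Models}

Fourier uniformity of all the models will come from one estimate on $G$.

\begin{lemma}\label{cube}
For a bounded measurable function $w$ on $\R/2\Z$ and $h\in\N^d$, put
\[
\gamma_w(h)=\int_G\prod_{\delta\in\{0,1\}^d}w(f(\delta\cdot h))\,df .
\]
Then $\mathbb E_{h\in\{1,\dots,H\}^d}|\gamma_s(h)|\to0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
The Fej\'er means $w$ of $s$ satisfy $|w|\leq1$ and tend to $s$ in $L^1(\R/2\Z)$. Each $f(\delta\cdot h)$ is uniformly distributed in $\R/2\Z$, as one sees by adding constants to $f$. Replacing one factor at a time gives $|\gamma_s(h)-\gamma_w(h)|\leq2^d\|s-w\|_1$ for all $h$, so it is enough to prove the assertion for a fixed $w$.

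Since $s(y+1)=-s(y)$, only frequencies $e^{\pi imy}$ with $m$ odd occur in $w$. Thus $\gamma_w(h)$ is a fixed finite linear combination of integrals
\[
\int_G\exp\Big(\pi i\sum_\delta m_\delta f(\delta\cdot h)\Big)\,df
\]
with all $m_\delta$ odd. Translating $f$ by $yx^d$, for real $y$, multiplies the integrand by $e^{\pi iyQ(h)}$, where $Q(h)=\sum_\delta m_\delta(\delta\cdot h)^d$. So the integral vanishes unless $Q(h)=0$, and it always has modulus at most $1$. The coefficient of $h_1\cdots h_d$ in $Q$ is $d!\,m_{(1,\dots,1)}\neq0$. Hence $Q$ is a nonzero polynomial, and has $O(H^{d-1})$ zeros in $\{1,\dots,H\}^d$.
\end{proof}

Now fix $q\geq1$, let $U=(\Z/q\Z)^\times$, and take any function $\rho:U\to\{\pm1\}$. For $n\in\Zhat$, let $n^*\in U$ be the residue of $n/\prod_{p\mid q}p^{v_p(n)}$. On the null set where one of these valuations is infinite, put $n^*=1$. Off that set, $(an)^*=a^*n^*$ for all $a\in\N$. Define $\ell(a)\in\Z/2\Z$ by $\lambda(a)=(-1)^{\ell(a)}$.

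On $X=G\times U\times\Zhat$ with its Haar measure, set
\begin{align*}
F(f,t,n)&=s(f(0))\,\rho(tn^*),\\
T(f,t,n)&=(f(x+1),\,t,\,n+1),\\
M(f,t,n)&=n,\\
I_a(f,t,n)&=(f(ax)+\ell(a),\,a^*t,\,n/a)\qquad(n\in a\Zhat).
\end{align*}
We call this system $X(\rho)$. For every $i\geq0$ it satisfies
\begin{equation}\label{orbit}
F(T^i(f,t,n))=s(f(i))\,\rho\big(t(n+i)^*\big).
\end{equation}

\begin{lemma}\label{ismodel}
$X(\rho)$ is a $d$-Fourier uniform dynamical model for $\lambda$.
\end{lemma}

\begin{proof}
The substitutions $x\mapsto x+1$ and $x\mapsto ax$ are invertible on $P_d$ and send $\Lambda$ into itself. They induce surjective endomorphisms of $G$, which preserve Haar measure. Translations and the projection $M$ also preserve Haar measure, while division by $a$ sends its restriction to $a\Zhat$ to $1/a$ times the Haar measure of $\Zhat$. This gives the conditions on measures.

Axioms (1) and (2) are immediate. Both sides of (3) send $(f,t,n)$ to $(f(ax+a)+\ell(a),\,a^*t,\,n/a+1)$. Axiom (4) follows from $\ell(ab)=\ell(a)+\ell(b)$ and $(ab)^*=a^*b^*$. Axiom (5) follows from $s(y+\ell(a))=\lambda(a)s(y)$ and $a^*(n/a)^*=n^*$.

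By \eqref{orbit}, the integral of $\prod_\delta F\circ T^{\delta\cdot h}$, with or without a congruence condition on $M$, is $\gamma_s(h)$ times an integral in $(t,n)$ of modulus at most $1$. Restricting $h$ to residue classes increases the average of $|\gamma_s(h)|$ by at most a bounded factor. Lemma~\ref{cube} now gives uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
Take $q=1$ and $\rho=1$. By \eqref{orbit}, every pattern that appears in $X(\rho)$ is the pattern of some $f\in P_d$. Apply Theorem~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omit}]
Fix $(\epsilon_0,\dots,\epsilon_{k-1})$. If it appears in $X(\rho)$, then by \eqref{orbit} there is $(f,t,n)\in X$ such that
\[
\rho\big(t(n+i)\bmod q\big)=\epsilon_i\,s(f(i))
\]
whenever $0\leq i<q$ and $n+i$ is a unit modulo $q$. The arguments of $\rho$ here exhaust $U$. So $\rho$ can be recovered from $t$, from $n\bmod q$, and from the pattern of $f$ of length $q$. Since $q\geq d+1\geq2$, Theorem~\ref{count} bounds the number of such $\rho$ by
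\[
\phi(q)\,q\,N_d(q)<C_d\,q^{D+2}\leq2^{\phi(q)} .
\]
There are $2^{\phi(q)}$ functions $\rho$ in all, so some $X(\rho)$ omits the pattern.
\end{proof}

\begin{remark}
The last proof needs only $\phi(q)\,q\,N_d(q)<2^{\phi(q)}$. For $d=1$ the first inequality of Theorem~\ref{count} reads $N_1(q)\leq4\binom{q+1}{3}$, and
\[
22\cdot23\cdot4\binom{24}{3}=4096576<2^{22}.
\]
So every pattern of length $23$ is omitted by some $1$-Fourier uniform model. The length given in \cite{sawin} is $29$.
\end{remark}

\begin{remark}
Our formula for $I_a$ corrects two misprints in the arXiv text of \cite{sawin}. Axiom (5) requires the constant added to $f$ to be $(1-\lambda(a))/2$ rather than $(1+\lambda(a))/2$, and it requires $t$ to be multiplied by $a^*$ rather than by its inverse.
\end{remark}

\end{document}
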